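\documentclass[reqno]{amsart}
\usepackage{amssymb,natbib,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathsf d}

\begin{document}

\title[High points of the scale-inhomogeneous free field]{Scaling limit and freezing of the high points of the two-dimensional Gaussian free field with scale-dependent variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G70, 60G57, 82B44}
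\keywords{Gaussian free field, high points, multiplicative chaos, freezing}

\begin{abstract}
We find the scaling limit of the high points of the scale-inhomogeneous Gaussian free field, at every level below the maximum and for every variance profile with finitely many values. Previously, their number was known only on the logarithmic scale. Up to the first critical level, the normalized counting measure converges to a Liouville measure. Above that level, the limit is purely atomic: the number of high points has stable fluctuations, and the points form clusters with Poisson--Dirichlet proportions. We also compute the Hausdorff dimension of the thick points of the continuous field, which disproves a conjecture of Arguin and Ouimet.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The model}

For a finite box $B\subset\Z^2$, let $\partial B$ be the set of points of $B$ with a neighbor outside $B$. The Gaussian free field (GFF) on $B$ is the centered Gaussian field whose covariance $G_B(u,v)$ is $\pi/2$ times the mean number of visits to $v$ made by a simple random walk from $u$ before it hits $\partial B$.

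Let $\phi$ be the GFF on $V_N=\{0,\dots,N\}^2$, and write $\|\cdot\|$ for the $\ell^\infty$ norm. For $0<\lambda<1$, set $[v]_\lambda=\{w\in V_N:\|w-v\|\le\frac12N^{1-\lambda}\}$. Let $\phi_v(\lambda)$ be the conditional mean of $\phi_v$ given the field outside the interior of $[v]_\lambda$, and put $\phi_v(0)=0$, $\phi_v(1)=\phi_v$. The process $\lambda\mapsto\phi_v(\lambda)$ has independent increments.

Fix scales $0=\lambda_0<\dots<\lambda_M=1$ and positive numbers $\sigma_1,\dots,\sigma_M$. Let $\sigma$ be the step function equal to $\sigma_i$ on $(\lambda_{i-1},\lambda_i]$.

\begin{definition}[\citet{AO16}]
The scale-inhomogeneous GFF is $\psi_v=\psi_v(1)$, $v\in V_N$, where
\[
\psi_v(\lambda)=\sum_{i=1}^M\sigma_i\big(\phi_v(\lambda_i\wedge\lambda)-\phi_v(\lambda_{i-1}\wedge\lambda)\big).
\]
Its set of $\gamma$-high points is $\HH_N^\gamma=\{v\in V_N:\psi_v\ge\gamma\log N^2\}$.
\end{definition}

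\subsection{Main results}

Write $\J_f(s,s')=\int_s^{s'}f$ and $\J_f(s)=\J_f(0,s)$. Let $\J_{\bar\sigma^2}$ be the least concave majorant of $\J_{\sigma^2}$. The function $\bar\sigma$ takes values $\bar\sigma_1>\dots>\bar\sigma_m$ on intervals $(\lambda^{j-1},\lambda^j]$, with $\lambda^0=0$ and $\lambda^m=1$. Note that $\sigma_1\le\bar\sigma_1$. The critical levels are
\[
\gamma^0=0,\qquad \gamma^l=\J_{\bar\sigma}(\lambda^l)+\J_{\sigma^2}(\lambda^l,1)/\bar\sigma_l\quad(1\le l\le m),\qquad \gamma^\star=\gamma^m .
\]
Let $0<\gamma<\gamma^\star$, and let $l$ satisfy $\gamma^{l-1}\le\gamma<\gamma^l$. Theorems 1.2 and 1.3 of \citet{AO16} state that, in probability,
\begin{equation}\label{AO}
\frac{\max_v\psi_v}{\log N^2}\to\gamma^\star,\qquad
\frac{\log|\HH_N^\gamma|}{\log N^2}\to\E_\gamma:=1-\lambda^{l-1}-\frac{(\gamma-\J_{\bar\sigma}(\lambda^{l-1}))^2}{\J_{\sigma^2}(\lambda^{l-1},1)} .
\end{equation}
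The entropy $\E_\gamma$ is positive and continuous in $\gamma$. Our limit theorem involves three parameters:
\[
\theta=\frac{2(\gamma-\J_{\bar\sigma}(\lambda^{l-1}))}{\J_{\sigma^2}(\lambda^{l-1},1)},\qquad
\alpha=\min\Big\{1,\frac2{\theta\bar\sigma_1}\Big\},\qquad
\kappa=\alpha\theta\sigma_1\in(0,2].
\]
We have $\alpha<1$ exactly when $\gamma>\gamma^1$.

Let $h$ be the continuous zero-boundary GFF on a square $D$, with covariance $-\log|x-y|+O(1)$ in the bulk. Let $h_r(x)$ be its average against the harmonic measure, seen from $x$, of the square with center $x$ and side $e^{-r}$. Define
\begin{equation}\label{chaos}
\M_\kappa=\lim_{r\to\infty}e^{\kappa h_r(x)-\kappa^2r/2}dx\quad(\kappa<2),\qquad
\M_2=\lim_{r\to\infty}(2r-h_r(x))e^{2h_r(x)-2r}dx .
\end{equation}
These limits exist in probability, for the vague topology on $D$, by \citet{Ber17} and \citet{Pow18}. Up to constants, they are the subcritical and critical Liouville measures. Almost surely, they charge every open set and do not charge a given Lebesgue-null set. In the next statement, $D=(0,1)^2$.

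\begin{theorem}[Scaling limit of the high points]\label{thm:main}
Let $0<\gamma<\gamma^\star$. There is a deterministic sequence $K_N=N^{2\E_\gamma+o(1)}$ such that
\[
\frac1{K_N}\sum_{v\in\HH_N^\gamma}\delta_{v/N}\longrightarrow\mu
\]
in law, for the weak topology on $[0,1]^2$. The law of $\mu$ is given by
\begin{equation}\label{Laplace}
\EE\exp\Big(-\int g\,d\mu\Big)=\EE\exp\Big(-\int g^\alpha\,d\M_\kappa\Big),\qquad g\ge0 .
\end{equation}
For each $u\in\R$, $|\{v:\psi_v\ge\gamma\log N^2+u\}|/|\HH_N^\gamma|\to e^{-\theta u}$ in probability. If $\gamma<\gamma^1$, then $K_N\sim c\,N^{2\E_\gamma}/\sqrt{\log N}$ for some $c>0$.
\end{theorem}

The theorem exhibits a freezing transition at $\gamma^1$. For $\gamma\le\gamma^1$, the limit is the Liouville measure $\M_\kappa$, and $\kappa$ increases with $\gamma$. For $\gamma>\gamma^1$, the parameter $\kappa$ stays at $2\sigma_1/\bar\sigma_1$, and $\mu$ is a stable random measure directed by $\M_\kappa$. In particular,
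\[
|\HH_N^\gamma|/K_N\longrightarrow\M_\kappa(D)^{1/\alpha}\,\mathcal S_\alpha\quad\text{in law},
\]
where $\mathcal S_\alpha$ is an independent positive $\alpha$-stable variable. In this phase, the uniform measure on $\HH_N^\gamma/N$ converges to $\sum_ip_i\delta_{x_i}$. The weights $(p_i)$ are Poisson--Dirichlet with parameter $\alpha$, and the $x_i$ are sampled independently from $\M_\kappa/\M_\kappa(D)$. Thus, although there are polynomially many high points, almost all of them lie in a few clusters of diameter $o(N)$. This never happens when $\sigma$ is constant.

Our second result concerns the continuous field. Let $B_x(s)$ be the average of $h$, extended by zero, on the circle of radius $e^{-s}$ around $x$. For $\sigma$ of bounded variation, set $\Psi_x(s)=\int_0^1\sigma(\lambda)\,d_\lambda B_x(\lambda s)$, the integral being defined by parts. \citet[Section 1.3]{AO16} call $x$ a $\gamma$-thick point if $\lim\Psi_x(s)/(2s)\ge\gamma$. They conjecture a formula for the Hausdorff dimension of this set, which equals $2\E_\gamma$ for step functions.

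\begin{theorem}[Dimension of the thick points]\label{thm:thick}
Let $\sigma$ be positive and of bounded variation, and let $\gamma^\circ=\int_0^1\sigma$. For $0<\gamma\le\gamma^\circ$, the sets
\[
\{x:\lim\Psi_x(s)/(2s)=\gamma\}\quad\text{and}\quad\{x:\liminf\Psi_x(s)/(2s)\ge\gamma\}
\]
almost surely have Hausdorff dimension $2(1-(\gamma/\gamma^\circ)^2)$. For $\gamma>\gamma^\circ$, they are almost surely empty. The conjectured value is too large for every non-constant step function $\sigma$ and every $0<\gamma<\gamma^\star$.
\end{theorem}

\subsection{Related works and conjectures}

For constant $\sigma$, the log-number of high points is due to \citet{Dav06}, and Theorem \ref{thm:main} is due to \citet{BL19}. The extremal process of the GFF and its relation with $\M_2$ were obtained by \citet{BL18,BL20}. Levels at distance of order $\sqrt{\log N}$ from the maximum were treated by \citet{BGL24}. The thick points of the GFF were studied by \citet{HMP10}.

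The scale-inhomogeneous field first appeared, with $M=2$, in \citet{AZ15}. \citet{Oui17} described the overlaps under its Gibbs measure. \citet{Fels19} obtained the logarithmic correction and the tightness of the maximum for a class of step profiles. \citet{FH19,FH20} proved convergence of the maximum and of the extremal process when $\J_{\sigma^2}$ lies strictly below its chord. None of these results is used here: the only input on $\psi$, besides variance bounds, is \eqref{AO}.

Stable fluctuations are familiar for low-temperature partition functions; see \citet{BK04} for the generalized random energy model, and \citet{MRV16} and \citet{BL18} for log-correlated fields. For $\kappa<2$ and $\alpha<1$, measures of the form \eqref{Laplace} are the atomic chaos of \citet{BJRV13}. The level $\gamma^\circ$ is the analogue of the algorithmic threshold of \citet{ABM20}.

For $\gamma\ge\gamma^1$, we do not compute the subpolynomial factor in $K_N$. The sequence is determined, up to a constant and a factor $1+o(1)$, by the equation $\EE\exp(-|\HH_N^\gamma|/K_N)=1/2$. For $\gamma^{l-1}<\gamma<\gamma^l$, we expect this factor to be of order $(\log N)^{-1/2-\theta w}$, where $-w\log\log N$ is the logarithmic correction to $\max_v\psi_v(\lambda^{l-1})$.

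\section{Outline of Proof}

The first observation is that raising the level by $u$ divides the number of high points by $e^{\theta u}$ (Lemma \ref{lem:shape}). Multiplying the test function in \eqref{Laplace} by a constant is therefore the same as changing the level.

Next, we condition on the field on a grid, as in \citet{BDZ16}, but with a mesoscopic mesh close to $Ne^{-t}$, where $t$ is a small multiple of $\log N$. The boxes of the grid become independent. Each contributes to the Laplace exponent an amount $T(b)$, where $b$ is the local height of the coarse field. All the finer scales are hidden in $T$, and we never compute this function. We use only that it is increasing, hence a mixture of indicators of half-lines. The Laplace exponent is then a mixture of level sets of the coarse field, at levels close to $\kappa t$.

Proposition \ref{prop:meso} shows that all these level sets are proportional to the same measure $\M_\kappa$. It also shows that moving a level by $y$ multiplies the proportionality factor by $e^{-\kappa y}$. Its proof is a truncated second moment argument in the spirit of \citet{Ber17} and \citet{DRSV14}. Raising the level of $\psi$ by $u$ thus multiplies the count by $e^{-\theta u}$ and the Laplace exponent by $e^{-\kappa u/\sigma_1}$. The ratio of the two rates is $\alpha$.

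When $\kappa=2$, first-order estimates do not prevent the high points from descending from the very top of the coarse field, where Proposition \ref{prop:meso} fails. We exclude this in Lemma \ref{lem:window} by a Cameron--Martin argument, which needs no information on $K_N$.

\section{Proofs of the main results}
\subsection{Preliminaries}

Fix $\gamma$, and write $n=\log N$, $a=2\gamma n$ and $\E=\E_\gamma$. The letters $c,C$ denote positive constants, and ``w.h.p.'' means with probability tending to one.

The boundary of $V_N$ will be handled last, by embedding $V_N$ in a larger box. For this reason, we let $D$ be either $(0,1)^2$ or $(-1,2)^2$, and $\phi$ be the GFF on $N\bar D\cap\Z^2$. Let $\Lambda\subset D$ be a closed square with rational corners, and $\Lambda_N=N\Lambda\cap\Z^2$. For $v\in\Lambda_N$, the boxes $[v]_\lambda$ below are not cut by the boundary. If $f_v(\lambda)$ denotes the average of $f$ against harmonic measure on $\partial[v]_\lambda$, then $\psi_v=\psi_v[\phi]$, where
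\[
\psi_v[f]=\sigma_Mf_v+\sum_{i<M}(\sigma_i-\sigma_{i+1})f_v(\lambda_i).
\]
In particular, $\psi_v[f]=\sigma_1f_v$ if $f$ is harmonic in $[v]_{\lambda_1}$.

Set $Q_v(s)=[v]_{s/n}$ and $S_v(s)=\phi_v(s/n)$. Fix an even integer $s_0$ such that the boxes $Q_v(s_0)$, $v\in\Lambda_N$, stay at distance $cN$ from the boundary. The standard estimates on $S_v(s)$ are collected in Appendix \ref{app}. Put
\[
Z(A,u)=|\{v\in NA\cap\Z^2:\psi_v\ge a+u\}|,\qquad Z=Z(\Lambda,0).
\]
A quantity is \emph{negligible} if its ratio to $Z$ tends to zero in probability.

Let $\vartheta(s)=\min\{\theta,2/\bar\sigma(s)\}$. This function is non-decreasing, and equals $2/\bar\sigma$ on $(0,\lambda^{l-1}]$ and $\theta$ afterwards. From the definitions,
\begin{equation}\label{ident}
\int_0^1\vartheta\sigma^2=2\gamma,\qquad \frac12\int_0^1\vartheta^2\sigma^2=2-2\E,\qquad \vartheta(\lambda_1)\sigma_1=\kappa .
\end{equation}
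Let $\Theta_v=\sum_i\vartheta(\lambda_i)(\psi_v(\lambda_i)-\psi_v(\lambda_{i-1}))$, and let $\tilde\PP_v$ be the law with density proportional to $e^{\Theta_v}$.

\begin{lemma}[First-order localization]\label{lem:loc}
\emph{(i)} Let $u\in\R$, $c>0$, and let $E_v$ be events with $\sum_{v\in\Lambda_N}\tilde\PP_v(E_v)\le N^{2-c}$. Then w.h.p., uniformly in the choice of the events, at most $N^{2\E-c/2}$ points $v\in\Lambda_N$ satisfy both $\psi_v\ge a+u$ and $E_v$. If $D=(0,1)^2$, the same holds with $V_N$ in place of $\Lambda_N$.

\emph{(ii)} For every $\varepsilon>0$, $Z\ge N^{2\E-\varepsilon}$ w.h.p.
\end{lemma}

\begin{proof}
We first claim that, for every $\varepsilon>0$, w.h.p.
\begin{equation}\label{first}
\psi_v(\lambda^j)\le2n\J_{\bar\sigma}(\lambda^j)+\varepsilon n\quad\text{for all $v$ and all $j<l$}.
\end{equation}
On $V_N$, apply \eqref{AO} to the profile that agrees with $\sigma$ up to $\lambda^j$ and equals a small constant $\sigma'$ afterwards. By a union bound, the resulting field is w.h.p.\ uniformly within $3\sigma'n$ of $\psi(\lambda^j)$. This gives \eqref{first}.

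To change domains, let $A\subset\bar D$ be a square. Let $\psi'$ be the scale-inhomogeneous GFF built on the lattice box $NA$, of side $N'\asymp N$, from $\phi$ minus its harmonic extension. Let $0<\eta<\lambda_1$, and let $v\in\Lambda_N\cap NA$ be at distance at least $N^{1-\eta}$ from the boundary of that box. Then $\psi_v(\lambda_i)-\psi'_v(\lambda_i)$ has variance at most $C(1+\eta n)$. So w.h.p.\ all these differences are at most $C\sqrt\eta\,n$ in absolute value. The choice $A=\bar D$ gives \eqref{first} on $\Lambda_N$.

Summation by parts writes $\Theta_v$ as $\theta\psi_v$ minus a non-negative combination of the $\psi_v(\lambda^j)$, $j<l$. On \eqref{first} and $\{\psi_v\ge a+u\}$, we therefore have $\Theta_v\ge n\int\vartheta^2\sigma^2-C\varepsilon n$. Also, $\Var\Theta_v\le n\int\vartheta^2\sigma^2+C$, including near $\partial V_N$, by \citet[Lemma A.3]{AO16}. By \eqref{ident},
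\[
\PP\big(\psi_v\ge a+u,\ E_v,\ \eqref{first}\big)\le N^{2\E-2+C\varepsilon}\,\tilde\PP_v(E_v).
\]
Markov's inequality gives (i).

For (ii), take $A=\Lambda$ and apply \eqref{AO} to $\psi'$ at level $\gamma+C'\sqrt\eta$, with $C'$ large. By (i), most of these high points of $\psi'$ are at distance at least $N^{1-\eta}$ from the boundary. They are thus counted in $Z$. We conclude by continuity of the entropy.
\end{proof}

\subsection{Distribution of the heights}

\begin{lemma}\label{lem:shape}
For every rectangle $A\subset\Lambda$ and $u\in\R$, the difference $Z(A,u)-e^{-\theta u}Z(A,0)$ is negligible.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\min\{\E,1-\lambda_{M-1}\}/3$, and consider a grid of mesh $\lfloor N^\varepsilon\rfloor$. Write $\phi=H'+\phi'$, where $H'$ is the harmonic extension of the values on the grid and $\phi'$ consists of independent GFFs on the boxes. Then
\[
\psi_v=P_v+\sigma_M\phi'_v+e_v,\qquad P_v=\psi_v[H'],
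\]
where $e_v$ is a combination of the $\phi'_v(\lambda_i)$, $i<M$. Each box of the grid has harmonic measure at most $N^{-c}$ in $\partial[v]_{\lambda_i}$. Hence $\Var e_v\le CnN^{-c}$, and $\max_v|e_v|\to0$ in probability.

Let $g_v=\Var\phi'_v$, and fix a small $\eta>0$. Call $v$ \emph{regular} if
\[
g_v\ge\varepsilon n/2\quad\text{and}\quad|a-P_v-\theta\sigma_M^2g_v|\le\eta n .
\]
The first condition fails for at most $N^{2-c}$ points. Since $\Cov(\phi'_v,\Theta_v)=\theta\sigma_Mg_v$, the mean of $P_v$ under $\tilde\PP_v$ is $a-\theta\sigma_M^2g_v+O(1)$. So the second condition fails with $\tilde\PP_v$-probability at most $N^{-c}$. By Lemma \ref{lem:loc}, the irregular points contribute negligibly to $Z(A,u)$.

Let $Z'(u)$ be the number of regular $v\in NA$ with $P_v+\sigma_M\phi'_v\ge a+u$, and let $z(u)=\EE[Z'(u)\mid H']$. Given $H'$, the variable $Z'(u)$ is a sum of independent terms bounded by $CN^{2\varepsilon}$. By Chebyshev's inequality, $|Z'(u)-z(u)|\le\eta z(u)+N^{3\varepsilon}$ w.h.p., and $N^{3\varepsilon}$ is negligible.

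For regular $v$, we have $(a-P_v)/(\sigma_M^2g_v)=\theta+O(\eta)$. The Gaussian tail asymptotics then give $z(u)=e^{-\theta u+O(\eta)}z(0)$ for bounded $u$. Finally, $Z(A,u)$ lies between $Z'(u+\eta)$ and $Z'(u-\eta)$, up to a negligible term. Let $\eta\to0$.
\end{proof}

\subsection{The coarse field at a high point}

From now on,
\[
t=\lambda_1n/5,\qquad L=\lfloor Ne^{-t}n^{-2}\rfloor .
\]
Consider a grid of mesh $L$. For each of its boxes $B$, let $x_B$ be the lower left corner. The \emph{core} of $B$ is the set of its points at distance at least $L/n$ from $\partial B$. Let $H$ be the harmonic extension of the values of $\phi$ on the grid. If $v$ is in the core of $B$, then $[v]_{\lambda_1}\subset B\subset Q_v(t)$, so
\begin{equation}\label{split}
\psi_v=\sigma_1H_v+\psi_v[\phi-H],\qquad \Var(H_v-S_v(t))=O(\log n).
\end{equation}

\begin{lemma}\label{lem:window}
There is a sequence $\eta_N\to0$, with $\eta_N\ge n^{-1/4}$, having the following property. For all $D,\Lambda,u$, the grid can be positioned so that all but a negligible number of the points $v\in\Lambda_N$ with $\psi_v\ge a+u$ lie in a core and satisfy
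\[
|H_v-\kappa t|\le\eta_Nt/2,\qquad H_v\le2t-2n^{2/5}.
\]
\end{lemma}

\begin{proof}
For a uniformly chosen position of the grid, a given point misses the cores with probability $O(1/n)$. So there is a position for which the expected proportion of the points counted in $Z(\Lambda,u)$ that miss the cores is $O(1/n)$. By Lemma \ref{lem:shape}, these points are negligible. The remaining estimates are uniform in the position, and $v$ always lies in a core.

By \eqref{ident} and \eqref{split}, $H_v$ has mean $\kappa t+o(n)$ and variance $O(n)$ under $\tilde\PP_v$. By Lemma \ref{lem:loc}, the points with $|H_v-\kappa t|>\eta t/2$ are negligible for each fixed $\eta$. A diagonal argument over $D$, $\Lambda$ and integer $u$ provides $\eta_N$.

For the last condition, we note that w.h.p., for all $v$,
\begin{equation}\label{crude}
S_v(2t)\le4t+n^{2/5},\qquad H_v\le2t+n^{2/5}.
\end{equation}
The first bound follows from Lemma \ref{lem:barrier}. For the second, use a union bound over a net of mesh $L/n^4$ in the cores. This net has $O(e^{2t}n^{12})$ points, and $\Var H_v\le t+O(\log n)$. By Lemma \ref{lem:green}(d), w.h.p.\ every $H_v$ is within $1$ of the value at the nearest point of the net.

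Set $X_v=H_v-\frac12S_v(2t)$. By Lemma \ref{lem:green}(a), \eqref{split} and the Cauchy--Schwarz inequality, both $\Var X_v$ and $\Cov(H_v,X_v)$ equal $t/2+o(n)$. Moreover, with $\rho=n-\log(\|v-w\|\vee1)$,
\[
\Cov(\psi_w,X_v)=\sigma_1\big(t\wedge\rho-\tfrac12(2t\wedge\rho)\big)+O(n^{0.51}).
\]
The main term is non-negative, and it vanishes for $w=v$.

Let $I=[2t-2n^{2/5},2t+n^{2/5}]$, and let $\tau_k=10kn^{2/5}/t$ for integers $1\le k\le n^{1/20}$. Thus $\tau_k=O(n^{-0.55})$. For fixed $v$, the intervals $I_{v,k}=I-\tau_k\Cov(H_v,X_v)$ are disjoint. Let
\[
F_v=\{\psi_v\ge a+u,\ H_v\in I,\ S_v(2t)\le4t+n^{2/5}\}.
\]
Consider the shift $\phi\mapsto\phi-\tau_k\Cov(\phi,X_v)$. It changes $\psi_v$ by at most $1$, and raises no $\psi_w$ by more than $1$. On $F_v$, it moves $H_v$ into $I_{v,k}$. Also on $F_v$, we have $X_v\ge-3n^{2/5}$, so the Cameron--Martin density $\exp(\tau_kX_v-\frac12\tau_k^2\Var X_v)$ is at least $1/2$. With the convention $0/0=0$, it follows that
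\[
\EE\,\frac{1_{F_v}}{Z(\Lambda,u-2)}\le2\,\EE\,\frac{1\{\psi_v\ge a+u-1,\ H_v\in I_{v,k}\}}{Z(\Lambda,u-1)} .
\]
The sum of the right side over $v$ and $k$ is at most $2$. Hence $\EE[\sum_v1_{F_v}/Z(\Lambda,u-2)]=O(n^{-1/20})$. Together with \eqref{crude} and Lemma \ref{lem:shape}, this proves the lemma.
\end{proof}

\subsection{Level sets of the coarse field}

Call a level $b$ \emph{admissible} if $|b-\kappa t|\le2\eta_Nt$ and $b\le2t-\frac12n^{2/5}$. Define
\[
p(b)=\frac{e^{-b^2/2t}}{\kappa\sqrt{2\pi t}}\quad(\kappa<2),\qquad
p(b)=\frac{e^{-b^2/2t}}{\kappa\sqrt{2\pi t}}\cdot\frac{2(2t-b)}t\quad(\kappa=2).
\]
On admissible levels, $p$ is decreasing and, uniformly for bounded $y$,
\begin{equation}\label{pprop}
\begin{gathered}
p(b+y)\sim e^{-\kappa y}p(b),\qquad e^{2t}p(b)\ge e^{cn^{2/5}},\\
\PP(S_x(t)\ge b)\le Cn\,p(b).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:meso}
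Let $A_1,\dots,A_k\subset\Lambda$ be rectangles. Let $\nu_{N,i}$ be measures on the admissible levels such that $(N/L)^2\int p\,d\nu_{N,i}\to\Pi_i<\infty$. Then the variables
\[
W_i=\int\big|\{B\subset NA_i:S_{x_B}(t)\ge b\}\big|\,\nu_{N,i}(db),\qquad1\le i\le k,
\]
converge jointly in law to $(\Pi_i\M_\kappa(A_i))_{i\le k}$.
\end{proposition}

\begin{proof}
We approximate each $W_i$ in probability by a functional of the field at a bounded scale $r$, so we may drop the index $i$. Below, $x$ and $x'$ range over the corners $x_B$ of the boxes $B\subset NA$. Fix $R\ge1$ and an even integer $r>s_0+2$. We let $N$, then $r$, then $R$ tend to infinity. Constants may depend on $R$, but not on $r$ or $b$. Put
\[
\beta=b/t,\qquad\varrho=2-(\log n)^2/t,\qquad\dd_x(s)=2s+R-S_x(s).
\]
Let $\mathcal G_R$ be the event that $\dd_v(s)\ge0$ for all $v\in\Lambda_N$ and $s\in[s_0,t]$. By Lemma \ref{lem:barrier}, $\limsup_N\PP(\mathcal G_R^c)\to0$ as $R\to\infty$.

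\smallskip\noindent\emph{Step 1: first moments.}
For $r\le s\le t$, let $q_s(y)$ be the probability, given $S_x(s)=y$, that $S_x(t)\ge b$ and $S_x(s')\le\varrho s'+R$ for all $s'\in[s,t]$. It vanishes for $y>\varrho s+R$. By Lemma \ref{lem:green}(b), $S_x$ can be coupled to a Brownian motion within distance $N^{-c}$, outside an event of probability $\exp(-N^c)$. So, up to shifts of $b$ and $R$ by $N^{-c}$ and an additive error $\exp(-N^c)$, which affect nothing below, the reflection principle gives
\begin{equation}\label{reflect}
q_s(y)=\int_b^{\varrho t+R}\frac{e^{-(z-y)^2/2(t-s)}}{\sqrt{2\pi(t-s)}}\Big(1-e^{-2(\varrho s+R-y)(\varrho t+R-z)/(t-s)}\Big)dz .
\end{equation}
Write $\dd=2s+R-y$, and use $e^{-(z-y)^2/2(t-s)}\le e^{-\beta(z-y)+\beta^2(t-s)/2}$. For $s\le t/2$, we obtain
\[
q_s(y)\le Cp(b)(1+\dd)e^{\beta y-\beta^2s/2}.
\]
For $s>t/2$, Chernoff's bound gives the same estimate with $n^2$ in place of $C(1+\dd)$. In that range, $q_s(y)=0$ unless $\dd\ge\frac12(\log n)^2$. Thus, for all $s$, with $\beta'=0.99\beta$,
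\begin{equation}\label{qbound}
q_s(y)\le Cp(b)\exp\big((2\beta-\beta^2/2)s-\beta'\dd\big).
\end{equation}
Since $2t-b\gg(\log n)^2$, \eqref{reflect} also shows that
\begin{equation}\label{qlimit}
q_r(y)/p(b)\to e^{\kappa y-\kappa^2r/2}\chi(2r+R-y),
\end{equation}
uniformly in $b$ and locally uniformly in $y$. Here $\chi(z)=1-e^{-2(2-\kappa)z_+}$ if $\kappa<2$, and $\chi(z)=z_+$ if $\kappa=2$. The limit is the same if $\varrho$ is replaced by $2$.

Let $w_x$ be the indicator that $S_x(t)\ge b$ and $S_x(s)\le\varrho s+R$ on $[r,t]$. Let $w^0_x\ge w_x$ be the same indicator with $2$ in place of $\varrho$. By dominated convergence, $\EE[w_x^0-w_x]=o(p(b))$. On $\mathcal G_R$ we have $W=\int\sum_xw^0_x\,d\nu$. We may therefore replace $W$ by $\int\sum_xw_x\,d\nu$.

\smallskip\noindent\emph{Step 2: a two-point estimate.}
Let $k$ be an integer with $r-1\le k\le t-1$, and suppose $\|x-x'\|\le Ne^{-k}$. Let $\mathcal B$ be the event that $\dd_x(s)\ge0$ at all even times $s\in[s_0,k-1]$. We claim that
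\begin{equation}\label{twopoint}
\EE\big[1_{\mathcal B}\,q_{k+1}(S_x(k+1))\,q_{k+1}(S_{x'}(k+1))\big]\le Cp(b)^2e^{2k}k^{-3/2}.
\end{equation}
Let $k'$ be the last even time up to $k-1$. Write
\[
\dd_x(k+1)+\dd_{x'}(k+1)=2\dd_x(k')+\Delta .
\]
By Lemma \ref{lem:green}(a), the mean of $\Delta$, its variance, and its covariances with the $S_x(s)$ are bounded. By \eqref{qbound}, the left side of \eqref{twopoint} is at most
\[
Cp(b)^2e^{(4\beta-\beta^2)k}\,\EE\big[1_{\mathcal B}e^{-2\beta'\dd_x(k')-\beta'\Delta}\big].
\]
If $\beta\le1.1$, drop $\mathcal B$. The expectation is then at most $Ce^{(2\beta'^2-4\beta')k}$, and the whole expression is at most $Cp(b)^2e^{1.3k}$.

If $\beta>1.1$, tilt the law by $e^{-2\dd_x(k')-\beta'\Delta}$, whose mean is $O(e^{-2k})$. Under the new law $\hat\PP$, the variable $S_x(s)$ has mean $2s+O(1)$ for $s\le k'$. Since $2\beta'-2>0.1$, Lemma \ref{lem:ballot} gives $\hat\EE[1_{\mathcal B}e^{-(2\beta'-2)\dd_x(k')}]\le Ck^{-3/2}$. As $4\beta-\beta^2\le4$, this proves \eqref{twopoint}.

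\smallskip\noindent\emph{Step 3: concentration.}
Let $\bar w_x=q_r(S_x(r))$. This is the conditional mean of $w_x$ given the field outside the interior of $Q_x(r)$. Partition the points $x$ into square blocks $U$ of side $Ne^{-r}$. Let $\hat U$ be the smallest box containing all $Q_x(r)$, $x\in U$, and put
\[
\Sigma_U=\int\sum_{x\in U}(w_x-\bar w_x)\,d\nu .
\]
This variable depends only on the field in $\hat U$, and is centered given the field outside the interior of $\hat U$. Let $V_U$ be its conditional variance.

The blocks can be split into nine classes in each of which the $\hat U$ are disjoint. By the Markov property, the $\Sigma_U$ of one class are conditionally independent given the field outside their boxes. By the conditional Chebyshev inequality, $\sum_U\Sigma_U$ is small in probability if $\sum_UV_U$ is.

Let $E_U\supset\mathcal G_R$ be the event that $\dd_x(s)\ge0$ for all $x\in U$ and $s\in[s_0,r-2]$. Since $Q_x(r-2)\supset\hat U$, this event is determined by the field outside the interior of $\hat U$. Hence
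\[
\EE\Big[1_{\mathcal G_R}\sum_UV_U\Big]\le\sum_U\EE[1_{E_U}\Sigma_U^2].
\]

Take $x,x'\in U$ with $Ne^{-k-1}<\|x-x'\|\le Ne^{-k}$ and $k\le t-1$. The boxes $Q_x(k+1)$ and $Q_{x'}(k+1)$ are disjoint and lie in $Q_x(k-1)$. Conditioning on the field outside their interiors bounds $\EE[1_{E_U}w_xw_{x'}]$ by \eqref{twopoint}. There are $O((N/L)^4e^{-2k})$ such pairs in total.

The closer pairs number $O((N/L)^4e^{-2t})$. For them, use $\EE w_x=O_r(p(b))$ and \eqref{pprop}. Finally, $\EE[1_{E_U}\bar w_x\bar w_{x'}]$ is bounded by \eqref{twopoint} with $k=r-1$. Summing these bounds, and using Minkowski's inequality for the integral in $b$, we get
\[
\sum_U\EE[1_{E_U}\Sigma_U^2]\le\big(Cr^{-1/2}+o(1)\big)\Big((N/L)^2\int p\,d\nu\Big)^2 .
\]
We may thus replace $W$ by $\int\sum_x\bar w_x\,d\nu$.

\smallskip\noindent\emph{Step 4: the limit.}
By \eqref{qlimit} and Lemma \ref{lem:green}(c), this last variable converges in law, jointly in $i$, to
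\[
\Pi\int_Ae^{\kappa h_r(x)-\kappa^2r/2}\chi(2r+R-h_r(x))\,dx .
\]
If $\kappa<2$, replacing $\chi$ by $1$ makes an error whose mean vanishes as $r\to\infty$. Indeed, after tilting by $e^{\kappa h_r(x)}$, the variable $2r-h_r(x)$ is of order $(2-\kappa)r$.

If $\kappa=2$, then $\chi(2r+R-h_r)=2r+R-h_r$ on $\Lambda$ with probability close to one, uniformly in $r$, by Lemma \ref{lem:barrier}. The term $R\int_Ae^{2h_r-2r}dx$ tends to zero in probability, by the degeneracy of the additive normalization at criticality \citep{DRSV14,Pow18}. In both cases, \eqref{chaos} concludes the proof.
\end{proof}

\subsection{Convergence of the high points}

Set $\ell^-=(\kappa-\eta_N)t$ and $\ell^+=\min\{(\kappa+\eta_N)t,\,2t-n^{2/5}\}$. For a function $f$ on a box $B$ of the grid, let $\bar f$ be the harmonic extension of $f|_{\partial B}$. Let $Y_B[f]$ be the number of points $v$ in the core of $B$ such that
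\[
\bar f_v\ge\ell^-\quad\text{and}\quad\sigma_1(\bar f_v\wedge\ell^+)+\psi_v[f-\bar f]\ge a .
\]
This count increases when a non-negative harmonic function is added to $f$. Put
\[
Y(A,u)=\sum_{B\subset NA}Y_B[\phi-u/\sigma_1].
\]
Given finitely many values of $u$, position the grid as in Lemma \ref{lem:window} for the smallest one. The boxes meeting the boundary of $NA$ contain at most $N^{2-c}$ points. By \eqref{split} and Lemmas \ref{lem:loc}--\ref{lem:window},
\begin{equation}\label{YZ}
Y(A,u)-e^{-\theta u}Z(A,0)\quad\text{is negligible}.
\end{equation}

For $K>0$, define
\[
T(b)=\EE\big[1-e^{-Y_B[b+\phi^Q]/K}\big],
\]
where $\phi^Q$ is a GFF on $Q=Q_{x_B}(t)$. The function $T$ is continuous and non-decreasing. It does not depend on $B$, on the position of the grid, or on $D$. Set
\[
J=[\ell^--n^{2/3},\ \ell^++(\log n)^2],\qquad\Pi_N(K)=(N/L)^2\int_Jp\,dT .
\]
All levels within bounded distance of $J$ are admissible.

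We will use twice the following consequence of concavity. Suppose that each element of a finite random set $\Gamma$ belongs to $\Gamma'\subset\Gamma$ with conditional probability at least $1/2$. Then
\begin{equation}\label{half}
\EE[1-e^{-|\Gamma'|/K}]\ge\tfrac12\EE[1-e^{-|\Gamma|/K}].
\end{equation}

\begin{lemma}\label{lem:poisson}
Suppose that, along a subsequence, $K=K(N)$ satisfies $\Pi_N(K)\le1$ and $\Pi_N(K)\to\Pi$. For disjoint rectangles $A_i\subset\Lambda$ and real $u_i$, along that subsequence,
\[
\EE\exp\Big(-\frac1K\sum_iY(A_i,u_i)\Big)\to\EE\exp\Big(-\Pi\sum_ie^{-\kappa u_i/\sigma_1}\M_\kappa(A_i)\Big).
\]
\end{lemma}

\begin{proof}
For $B\subset NA_i$, let $\xi_B=\EE[1-e^{-Y_B[\phi-u_i/\sigma_1]/K}\mid H]$. By the Markov property, the left side equals $\EE\prod_B(1-\xi_B)$. It suffices to show that $\max_B\xi_B\to0$ and that
\begin{equation}\label{xi}
\sum_{B\subset NA_i}\xi_B\to\Pi e^{-\kappa u_i/\sigma_1}\M_\kappa(A_i)\quad\text{jointly in law}.
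\end{equation}

Let $\Gamma$ be the set of $v$ in the core of $B$ with $\sigma_1\ell^++\psi_v[\phi-H]\ge a$. Both $\xi_B$ and $\sup T$ are at most $\EE[1-e^{-|\Gamma|/K}]$. In the definition of $T(\ell^+)$, the harmonic part is $\ell^+$ plus a centered Gaussian field independent of $\Gamma$. So \eqref{half} gives
\[
\xi_B\le2T(\ell^+),\qquad\sup T\le2T(\ell^+).
\]
That centered field has variance $O(\log n)$ on the core, so a union bound gives $T(\min J)\le N^{-10}$. Since $p$ is decreasing,
\[
(N/L)^2p(\ell^+)\,T(\ell^+)\le\Pi_N(K)+N^{-8}\le2 .
\]
By \eqref{pprop}, $T(\ell^+)\le e^{-cn^{2/5}}$. In particular, $\max_B\xi_B\to0$.

For every real $z$,
\[
0\le T(z)-\int_J1\{z\ge b\}\,dT(b)\le N^{-10}+2T(\ell^+)1\{z>\max J\}.
\]
Take $z=S_{x_B}(t)-y_N$, where $y_N\to y$, and sum over $B$. The sum of the right sides has mean at most $o(1)+Cne^{-c(\log n)^2}$, which tends to zero. Proposition \ref{prop:meso} and \eqref{pprop} then give
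\begin{equation}\label{Tsum}
\sum_{B\subset NA}T(S_{x_B}(t)-y_N)\to\Pi e^{-\kappa y}\M_\kappa(A),
\end{equation}
jointly for finitely many choices of $A$ and $(y_N)$. By \eqref{pprop}, the mean of this sum is $O(n)$.

Let $\bar\xi_B$ be the conditional mean of $\xi_B$ given the field outside the interior of $Q_{x_B}(t)$. By Lemma \ref{lem:green}(d), except with probability $e^{-cn^2}$, the harmonic extension from $\partial Q_{x_B}(t)$ stays within $n^{-1/2}$ of $S_{x_B}(t)$ on $B$. By monotonicity of $Y_B$, the variable $\bar\xi_B$ then lies between the two values $T(S_{x_B}(t)-u_i/\sigma_1\pm n^{-1/2})$. Hence \eqref{xi} holds for the $\bar\xi_B$, and $\sum_B\EE\xi_B=O(n)$.

Finally, the differences $\xi_B-\bar\xi_B$ are orthogonal when the boxes $Q_{x_B}(t)$ are disjoint. Each of these boxes meets $O(n^4)$ others. Therefore
\[
\EE\Big(\sum_{B\subset NA_i}(\xi_B-\bar\xi_B)\Big)^2\le Cn^4\,T(\ell^+)\sum_B\EE\xi_B\to0 .\qedhere
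\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Choice of $K_N$.}
We have $\Pi_N(1)>1$ for large $N$. Otherwise, Lemma \ref{lem:poisson} would keep $\EE e^{-Y(\Lambda,0)}$ away from zero along a subsequence, contradicting \eqref{YZ} and Lemma \ref{lem:loc}(ii). The function $\Pi_N$ is continuous and vanishes at infinity. We can thus choose $K_N$ with $\Pi_N(K_N)=1$. This choice does not depend on $D$ or $\Lambda$.

\smallskip\noindent\emph{Convergence in the bulk.}
Recall that $\kappa/\sigma_1=\alpha\theta$. By \eqref{YZ}, $e^{-\theta u}Z=(1+o(1))Y(\Lambda,u)$ in probability. Lemma \ref{lem:poisson} with $g=e^{-\theta u}$ gives
\[
\EE e^{-gZ/K_N}\to\EE e^{-g^\alpha\M_\kappa(\Lambda)}\qquad\text{for all }g>0 .
\]
So $Z/K_N$ is tight, and negligible quantities are $o(K_N)$ in probability. Applying \eqref{YZ} and Lemma \ref{lem:poisson} again, with $g_i=e^{-\theta u_i}$, we obtain
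\[
\EE\exp\Big(-\sum_ig_iZ(A_i,0)/K_N\Big)\to\EE\exp\Big(-\sum_ig_i^\alpha\M_\kappa(A_i)\Big).
\]
This proves the convergence to \eqref{Laplace} on compact subsets of $D$, for both choices of $D$.

\smallskip\noindent\emph{The boundary.}
Let $D=(0,1)^2$ and fix $u$. By Lemma \ref{lem:loc}, the points within distance $N^{1-\lambda_1}$ of $\partial V_N$ contribute negligibly. Let $F_\delta$ be the set of points of $[0,1]^2$ within $\delta$ of the boundary. Let $\Gamma$ be the set of the remaining points of $NF_\delta$ with $\psi_v\ge a+u$.

On $V_N$, the GFF of the larger square $(-1,2)^2$ is $\phi+\Phi$, where $\Phi$ is an independent centered Gaussian harmonic field. At the points under consideration, its transform is $\psi_v+\sigma_1\Phi_v$. So each point of $\Gamma$ stays above $a+u$ with conditional probability at least $1/2$. By \eqref{half} and the bulk result for the larger square, with Liouville measure $\M'_\kappa$,
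\[
\limsup_N\EE[1-e^{-|\Gamma|/K_N}]\le2\,\EE\big[1-\exp(-e^{-\alpha\theta u}\M'_\kappa(F_\delta))\big].
\]
The right side tends to zero with $\delta$. This gives weak convergence on $[0,1]^2$ and, with Lemma \ref{lem:shape}, the statement on the heights. Since $0<\mu(D)<\infty$, \eqref{AO} forces $K_N=N^{2\E+o(1)}$.

\smallskip\noindent\emph{The value of $K_N$ for $\gamma<\gamma^1$.}
Here $\kappa<2$ and $\theta=2\gamma/\J_{\sigma^2}(1)<2/\bar\sigma_1$. By Lemma \ref{lem:green}(b), $\Var\psi_v-n\J_{\sigma^2}(1)$ and $\Var S_v(t)-t$ converge uniformly to continuous functions of $v/N$. The first fact gives $\EE Z\sim cN^{2\E}/\sqrt n$. The second, with the bounds on $\bar\xi_B$ in the proof of Lemma \ref{lem:poisson}, shows that $\sum_B\EE[1-e^{-Y_B[\phi]/K_N}]$ has a finite positive limit. It remains to prove that this sum is asymptotic to $\EE Z/K_N$.

For this, it is enough to check the following, uniformly for $v$ in the core of a box $B$. Given $\psi_v\ge a$, w.h.p.\ $H_v\in[\ell^-,\ell^+]$ and $Y_B[\phi]\le N^{2\E-c}$. The first property holds because the conditional mean of $H_v$ is $\kappa t+O(n^{0.51})$ and its variance is $O(n)$.

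For the second, let $w\in B$ and $\rho=1-\log(\|v-w\|\vee1)/n$, so that $\rho\ge\lambda_1/5$. We have $\Cov(\psi_v,\psi_w)=n\J_{\sigma^2}(\rho)+O(1)$. By Gaussian regression, the conditioned field can be realized w.h.p.\ as $\psi_w+\theta n\J_{\sigma^2}(\rho)+o(n)$, uniformly in $w$, with $\psi$ unconditioned. Since $\psi_w(\rho)-\psi_v(\rho)$ has bounded variance, w.h.p.\ $\psi_w(\rho)=o(n)$ for all $w$.

Fix $\varepsilon>0$. On these events, $w$ can be high for the conditioned field only if $\psi_w-\psi_w(\rho)\ge(\theta\J_{\sigma^2}(\rho,1)-\varepsilon)n$. The expected number of such $w$ is at most
\[
Cn\max_{\rho\ge\lambda_1/5}N^{2(1-\rho)-\theta^2\J_{\sigma^2}(\rho,1)/2+\theta\varepsilon}\le Cn\,N^{2\E-(2-\theta^2\bar\sigma_1^2/2)\lambda_1/5+\theta\varepsilon},
\]
where we used $\J_{\sigma^2}(\rho)\le\bar\sigma_1^2\rho$. Taking $\varepsilon$ small completes the proof.
\end{proof}

\subsection{Thick points}

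\begin{proof}[Proof of Theorem \ref{thm:thick}]
We use the following results of \citet{HMP10}, in our normalization. For $0<k\le2$, the sets $\{x:\lim B_x(s)/s=k\}$ and $\{x:\limsup B_x(s)/s\ge k\}$ almost surely have dimension $2-k^2/2$. Moreover, almost surely, $\limsup|B_x(s)|/s\le2$ for every $x$.

Fix $x$. Let $f(\tau)=e^{-\tau}B_x(e^\tau)$ for $\tau\ge0$, and $f(\tau)=0$ for $\tau<0$. This function is bounded. Integration by parts gives
\[
e^{-\tau}\Psi_x(e^\tau)=\int_{(0,1]}f(\tau+\log\lambda)\,\varsigma(d\lambda)+O(e^{-\tau}),\qquad\varsigma=\sigma(1)\delta_1-\lambda\,d\sigma(\lambda).
\]
The finite signed measure $\varsigma$ has total mass $\gamma^\circ$. If $f\to2\gamma/\gamma^\circ$, then $\Psi_x(s)/(2s)\to\gamma$. This gives the lower bound on the dimension.

Conversely, a translation of $f$ does not affect its long-time averages. By dominated convergence,
\[
\frac1{\tau_0}\int_0^{\tau_0}e^{-\tau}\Psi_x(e^\tau)\,d\tau=\frac{\gamma^\circ}{\tau_0}\int_0^{\tau_0}f(\tau)\,d\tau+o(1)\qquad(\tau_0\to\infty).
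\]
Thus $\liminf\Psi_x(s)/(2s)\ge\gamma$ implies $\limsup f\ge2\gamma/\gamma^\circ$. This gives the upper bound, and emptiness for $\gamma>\gamma^\circ$.

Finally, let $\sigma$ be a non-constant step function and $\gamma<\gamma^\star$. Since $\E_\gamma>0$, we may assume $\gamma\le\gamma^\circ$. By \citet[Lemma B.3]{AO16}, $1-\E_\gamma$ is the minimum of $\int_0^1z^2$ over functions $z$, constant on each $(\lambda_{i-1},\lambda_i]$, such that $\int_0^1\sigma z=\gamma$ and $\int_0^{\lambda_i}z^2\le\lambda_i$ for $i<M$. The unique minimizer is $z=\vartheta\sigma/2$.

This minimizer is not constant. That is clear if $l=1$. If $l\ge2$, its mean square is $1$ on $[0,\lambda^1]$ and $1-\E_\gamma<1$ on $[0,1]$. The constant function $\gamma/\gamma^\circ$ satisfies the constraints, so $1-\E_\gamma<(\gamma/\gamma^\circ)^2$.
\end{proof}

\appendix
\section{Technical lemmas}\label{app}

\begin{lemma}\label{lem:green}
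The following estimates hold uniformly for $v,w\in\Lambda_N$.
\begin{enumerate}
\item[(a)] For $s,s'\in[s_0,n]$,
\[
\Cov(S_v(s),S_w(s'))=\min\{s,s',n-\log(\|v-w\|\vee1)\}+O(1).
\]
\item[(b)] For $s\le s'$, the increment $S_v(s')-S_v(s)$ is independent of the field outside the interior of $Q_v(s)$. For $s_0\le s\le s'\le n/2$, its variance is $s'-s+O(N^{-c})$. More precisely, a square $Q$ of side $j$ centered at $v$ has $G_Q(v,v)=\log j+\mathrm{const}+O(j^{-c})$. Also, $\Var\phi_v-n$ converges uniformly to a continuous function of $v/N$.
\item[(c)] Let $s_0\le k\le n/2-2$. The maximum of $|S_w(s)-S_v(k)|$ over $\|w-v\|\le Ne^{-k}$ and $s\in[k,k+2]$ has a sub-Gaussian tail, uniformly in $k$. For fixed $r$, $(S_{\lfloor Nx\rfloor}(r))_{x\in\Lambda}$ converges in law to $h_r$ in the uniform norm.
\item[(d)] Let $\mathsf h$ be a centered Gaussian field that is harmonic, with variance at most $V$, within distance $d$ of $v$. Then $\Var(\mathsf h_v-\mathsf h_w)\le CV\|v-w\|^2/d^2$ for $\|v-w\|\le d/2$.
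\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are standard. They follow from the Markov property, the expansion of the potential kernel, and the estimates on harmonic measure in a square; see \citet[Chapters 4, 6 and 8]{LL10}. Part (d) follows from the difference estimates for the Poisson kernel in the same reference.

For (c), let $j\asymp j'$ be the sides of $Q_v(s)$ and $Q_w(s')$, and set $\delta=(|j-j'|+\|v-w\|)/j$. We claim that $\Var(S_v(s)-S_w(s'))\le C\delta$. By (a), we may assume that $\delta$ is small. Let $Q$ be the smallest box containing both boxes, and let $\mathsf h$ be the harmonic extension of $\phi$ from $\partial Q$. The gambler's ruin estimate gives
\[
\Var(S_v(s)-\mathsf h_v)=G_Q(v,v)-G_{Q_v(s)}(v,v)\le C\delta,
\]
and likewise for $w$. By (a), the field $\mathsf h-\mathsf h_v$ has bounded variance in the middle half of $Q$. So (d) gives $\Var(\mathsf h_v-\mathsf h_w)\le C\delta^2$, and the claim follows. Dudley's bound and Gaussian concentration now give the tail estimate and tightness. Convergence of the covariances identifies the limit.
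\end{proof}

In the next two lemmas, $R\ge1$ and $\dd_x(s)=2s+R-S_x(s)$.

\begin{lemma}\label{lem:ballot}
Let $k\in[s_0,n/2]$ be even. Let $\hat\PP$ be the law of a deterministic shift of $\phi$ under which $S_x(s)$ has mean $2s+O(1)$ for $s_0\le s\le k$. Then, for $y\ge0$,
\[
\hat\PP\big(\dd_x(s)\ge0\text{ for all even }s\in[s_0,k],\ \dd_x(k)\le y\big)\le CR(1+y)^2k^{-3/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:green}(b), the centered increments at even times are within total variation distance $N^{-c}$ of i.i.d.\ Gaussian variables. The starting point has bounded variance, and the mean moves the barrier by $O(1)$. The estimate is then the classical ballot bound; see \citet[Appendix A]{Shi15}.
\end{proof}

\begin{lemma}\label{lem:barrier}
We have
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\PP\big(\dd_v(s)<0\text{ for some }v\in\Lambda_N,\ s\in[s_0,2t]\big)=0 .
\]
\end{lemma}

\begin{proof}
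By Lemma \ref{lem:green}(c), $\max_vS_v(s_0)$ is tight. For even $k\in[s_0,2t]$, let $E_k$ be the event that the barrier holds for all $v$ up to time $k$, but fails during $[k,k+2]$. Cover $\Lambda_N$ by $Ce^{2k}$ cells of diameter $Ne^{-k}$, and choose a point $x$ in each. Let $O_x$ be the maximum of $|S_v(s)-S_x(k)|$ over $v$ in the cell and $s\in[k,k+2]$.

On $E_k$, some $x$ satisfies the event
\[
F_x=\{\dd_x\ge0\text{ on }[s_0,k],\ \dd_x(k)\le O_x\}.
\]
Let $\hat\PP$ be the tilt of $\PP$ by $e^{2S_x(k)}$. Then
\[
\PP(F_x)\le Ce^{-2k-2R}\,\hat\EE[e^{2\dd_x(k)}1_{F_x}].
\]
The tilt changes $O_x$ by $O(1)$, so $O_x$ remains sub-Gaussian. Split the expectation according to whether $O_x\le C'\sqrt{\log k}$, with $C'$ large. By Lemma \ref{lem:ballot}, it is at most $CRk^{-5/4}$. Hence $\PP(E_k)\le CRe^{-2R}k^{-5/4}$, and summing over $k$ proves the lemma.
\end{proof}

\end{document}
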